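\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\title{Avoidable patterns are avoidable in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every avoidable pattern and every $d$ we construct a finite coloring of
$\R^d$ in which the pattern does not occur along any sequence of collinear
points with unit spacing. This proves the Pattern Avoidance Conjecture for
Euclidean spaces. We also show that, in every dimension, two colors suffice to
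avoid seventh powers and six colors suffice to avoid overlaps. Finally, we
determine the doubled patterns for which the number of colors can be chosen
independently of the dimension.
\end{abstract}

\section{Introduction}

A coloring of $\R^d$ \emph{avoids} a pattern if the pattern does not occur in
any word obtained by reading the colors of collinear points, with consecutive
points at distance $1$. For $d=1$ this is ordinary pattern avoidance, and the
patterns avoidable with finitely many colors were characterized by Bean,
Ehrenfeucht, and McNulty \cite{BEM79} and by Zimin \cite{Zim82}. Grytczuk,
Kosi\'nski, and Zmarz \cite{GKZ16} showed that squares can be avoided in the
plane, and further planar results were obtained by Wenus and W\k{e}sek
\cite{WW16} and by D\k{e}bski, Pastwa, and W\k{e}sek \cite{DPW16}. (Carpi
\cite{Car88} had earlier avoided squares on the lines of $\Z^d$.) The
\emph{Pattern Avoidance Conjecture} of D\k{e}bski et al.\ \cite{Deb20} asserts
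that every avoidable pattern remains avoidable in Euclidean space. They
supported it with a sufficient condition for avoidability in the plane. They
also proved, using the Local Lemma, that some $2$-coloring of $\R^d$ avoids all
powers of a large exponent depending on $d$, and that exponent $43$ is enough
when $d=2$. Barsse, Gon\c{c}alves, and Rosenfeld \cite{BGR23} lowered the
exponent for the plane to $33$ with two colors, and obtained $18$ with three.

Here we prove the conjecture in all dimensions (Theorem~\ref{thm:main}). Our
colorings are explicit, and they work simultaneously for all spacings in a
prescribed interval, and hence for any norm. We then show that the exponent in
the result of D\k{e}bski et al.\ need not grow with $d$. In every dimension, two
colors avoid seventh powers (Theorem~\ref{thm:seven}) and three colors avoid
fifth powers (Proposition~\ref{prop:five}). For comparison, the best known
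$2$-coloring that works in all dimensions and avoids only the powers of a
\emph{single letter}, due to Erd\H{o}s et al.\ \cite{Erd73}, achieves exponent
$6$. With six or more colors we find the least possible critical exponent in
high dimensions: it is $2$. We finish by bounding the growth of the number of
colors with $d$, and by classifying the doubled patterns for which this number
stays bounded.

\section{Preliminaries}

We write $|v|$ for the Euclidean norm of $v\in\R^d$. For real $z$ we write
$\{z\}$ for the fractional part of $z$ and $\|z\|$ for its distance to the
nearest integer. An \emph{arc} is an interval of the circle $\R/\Z$. Let
$\phi=(1+\sqrt5)/2$.

\begin{definition}
A \emph{pattern} is a finite word $P=X_1\cdots X_L$, whose letters are called
\emph{variables}. It \emph{occurs} in a word $w$ if its image under some
non-erasing morphism is a factor of $w$; otherwise $w$ \emph{avoids} $P$. The
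pattern is \emph{avoidable} if some infinite word over a finite alphabet avoids
it. In particular, the empty pattern is unavoidable.
\end{definition}

\begin{definition}
Let $c$ be a coloring of $\R^d$. For $x,v\in\R^d$, the bi-infinite word
$(c(x+tv))_{t\in\Z}$ is a \emph{line word} of $c$ with \emph{spacing} $|v|$.
The coloring \emph{avoids} $P$ if all its line words with spacing $1$ avoid
$P$. Its \emph{critical exponent} $E(c)$ is the supremum of $|u|/p$, where $u$
is a factor of such a word, $|u|$ is its length, and $p$ is a period of $u$.
\end{definition}

The \emph{adjacency graph} of $P$ has two vertices $X^-$ and $X^+$ for each
variable $X$ of $P$, standing for the beginning and the end of $X$. It has an
undirected edge $X^+Y^-$ for each factor $XY$ of $P$. A non-empty set $F$ of
variables is \emph{free} if there is no path from $Y^-$ to $Z^+$ with
$Y,Z\in F$. We use the following half of the characterization of avoidable
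patterns (see also \cite[Chapter~3]{Lot02}).

\begin{theorem}[\cite{BEM79,Zim82}]\label{thm:free}
If $P$ is avoidable and $F$ is free, then the pattern obtained from $P$ by
deleting all occurrences of the variables in $F$ is avoidable.
\end{theorem}

The next two lemmas are elementary facts about rotations. We prove them in the
form in which they will be used.

\begin{lemma}\label{lem:gap}
Let $\psi$ be irrational, let $q\ge1$ be coprime to the integer nearest to
$q\psi$, and put $b=\|q\psi\|$. Let $N\ge 2q-1$ and $z\in\R$. If a closed arc of
length $h\ge b$ contains none of the points $z+i\psi$, $0\le i<N$, then
\[
qh+(N+1-2q)b<1.
\]
\end{lemma}

\begin{proof}
After a rotation and a reflection we may assume that $z=0$ and
$\psi=r/q+\epsilon$, where $\gcd(r,q)=1$ and $\epsilon=b/q$. Lift the points and
the arc to $\R$. For each $j\in\Z$, the lifted points include the numbers
$j/q+i\epsilon$ with $0\le i<N$ and $ir\equiv j\pmod q$. These form a
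progression with difference $b$ whose convex hull contains
\[
I_j=[\,j/q+(q-1)\epsilon,\ j/q+(N-q)\epsilon\,].
\]
A closed interval of length at least $b$ that misses the progression also misses
its convex hull. So the lifted arc lies strictly between some $I_j$ and
$I_{j+1}$, and $h<1/q-(N+1-2q)\epsilon$.
\end{proof}

By Dirichlet's theorem, for each $Q\geq 1$ there is a positive $q\le Q$ with
$\|q\psi\|\le1/(Q+1)$. The least such $q$ satisfies the coprimality hypothesis
of Lemma~\ref{lem:gap}. We also have the following consequence:
\begin{equation}\label{eq:goldgap}
\text{an arc missing $N$ consecutive multiples of $\phi$ has length less than
$4/N$.}
\end{equation}
Indeed, let $q$ be the largest Fibonacci number with $2q-1\le N$. Then $q>N/4$
and $\|q\phi\|<1/q$, so Lemma~\ref{lem:gap} bounds the length by $1/q$.

\begin{lemma}\label{lem:norm}
For an integer $a\ge1$ let $\alpha_a=1/(a+\phi)$ and $\Delta=a^2+a-1$. Let
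$m\ge1$, let $k$ be the integer nearest to $m\alpha_a$, and put
$e=k-m\alpha_a$. Then
\[
\nu:=m^2-(2a+1)mk+\Delta k^2=-e(\sqrt5\,m-\Delta e).
\]
Moreover, either $|\nu|=1$ or $|\nu|\ge4$.
\end{lemma}

\begin{proof}
Let $\mu=a+\phi$ and let $\mu'=\mu-\sqrt5$ be its conjugate, so that
$\mu\mu'=\Delta$. Then $\nu$ is the product of $m-k\mu=-e\mu$ and
$m-k\mu'=\sqrt5\,m/\mu-e\mu'$. It is non-zero because $\mu$ is irrational. Since
$4\nu$ is a square modulo $5$, we have $\nu\neq\pm2,\pm3$.
\end{proof}

As $\alpha_1=2-\phi$, the case $a=1$ gives
$1\le\|m\phi\|(\sqrt5\,m+1/2)$, and so
\begin{equation}\label{eq:bad}
\|m\phi\|>\frac1{3m}\qquad(m\ge1).
\end{equation}

\section{Adding up shifts}

\begin{definition}
Let $w=(w_t)_{t\in\Z}$ be a word and let $\ell\ge1$. An integer $p$, of any
sign, is an \emph{$\ell$-shift} of $w$ if $w_t=w_{t+p}$ for $\ell$ consecutive
values of $t$.
\end{definition}

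An avoidable pattern need not force a repetition of large exponent, since a
variable that occurs only once may have a very long image. Thus the shifts
arising from an occurrence can be much larger than the repeated factors. We show
that some \emph{sum} of these shifts is nevertheless positive and small. The
proof follows the usual deletion of free sets, while keeping track of lengths.

Let $P=X_1\cdots X_L$, and assign a positive integer $\ell(X)$ to each variable
$X$. Put $t_i=\sum_{j<i}\ell(X_j)$ for $1\le i\le L+1$. A \emph{displacement} of
$X$ is a number $t_j-t_i$ with $X_i=X_j=X$.

\begin{lemma}\label{lem:key}
Let $P$ be an avoidable pattern with at most $n$ variables. For every assignment
$\ell$ there are variables $Y_1,\ldots,Y_k$, not necessarily distinct, with
$1\le k<2n$, and a displacement $p_j$ of each $Y_j$, such that
\[
1\le p_1+\cdots+p_k\le 2^{n-1}\ell(Y_j)\qquad(1\le j\le k).
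\]
\end{lemma}

\begin{proof}
We use induction on $n$. Choose a variable $X$ for which $m=\ell(X)$ is least,
and let $C$ be the component of $X^+$ in the adjacency graph.

\medskip
\noindent Case 1: $X^-\in C$. For $1\le i\le L$, say that $t_i$ has \emph{type}
$X_i^-$ and that $t_{i+1}$ has \emph{type} $X_i^+$. Two positions of type $Y^-$,
or two of type $Y^+$, differ by a displacement of $Y$.

Take a path $X^-=u_0,u_1,\ldots,u_k=X^+$ with no repeated vertex, so that
$1\le k<2n$. For $1\le j\le k$, the edge $u_{j-1}u_j$ comes from a position
$\tau_j$ having both type $u_{j-1}$ and type $u_j$. Since $\tau_1$ has type
$X^-$, the position $\tau_{k+1}:=\tau_1+m$ has type $X^+=u_k$. Therefore
$\tau_j$ and $\tau_{j+1}$ both have type $u_j$ for $1\le j\le k$, and
$p_j=\tau_{j+1}-\tau_j$ is a displacement of the variable $Y_j$ underlying
$u_j$. The sum of the $p_j$ is $m$, and $m\le\ell(Y_j)$ for all $j$.

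\medskip
\noindent Case 2: $X^-\notin C$. For a vertex $u$, let $\eta(u)=m$ if $u\in C$,
and $\eta(u)=0$ otherwise. Define
\[
\ell'(Y)=\ell(Y)+\eta(Y^-)-\eta(Y^+),\qquad t_i'=t_i-\eta(X_i^-).
\]
By the choice of $m$ we have $0\le\ell'(Y)\le2\ell(Y)$. Let $F$ be the set of
variables $Y$ with $\ell'(Y)=0$. It contains $X$, and each $Y\in F$ satisfies
$Y^+\in C$ and $Y^-\notin C$. So $F$ is free. By Theorem~\ref{thm:free}, the
pattern $P'$ obtained by deleting $F$ is avoidable. In particular $P'$ is
non-empty, so this case cannot arise when $n=1$.

For $i<L$ the vertices $X_i^+$ and $X_{i+1}^-$ are adjacent, so
$\eta(X_i^+)=\eta(X_{i+1}^-)$ and $t'_{i+1}-t'_i=\ell'(X_i)$. Hence, up to a
common translation, the $t_i'$ with $X_i\notin F$ are the starting positions of
the variables of $P'$ under $\ell'$. If $X_i=X_j$, then $t_j'-t_i'=t_j-t_i$.
Thus every variable of $P'$ has the same displacements for $(P',\ell')$ as for
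$(P,\ell)$. The induction hypothesis for $(P',\ell')$ now gives the result,
because $2^{n-2}\ell'(Y)\le2^{n-1}\ell(Y)$.
\end{proof}

Given an occurrence of $P$ in $w$, let $\ell(Y)$ be the length of the image of
$Y$. Every displacement of $Y$ is then an $\ell(Y)$-shift of $w$, and we obtain
the following.

\begin{corollary}\label{cor:key}
Suppose that an avoidable pattern with at most $n$ variables occurs in $w$. Then
there are positive integers $\ell_1,\ldots,\ell_k$, with $1\le k<2n$, and an
$\ell_j$-shift $p_j$ of $w$ for each $j$, such that $m=p_1+\cdots+p_k$ satisfies
$1\le m\le2^{n-1}\ell_j$ for all $j$.
\end{corollary}

\section{Constructing pattern-free colorings}

We begin by coloring the real line. The differences
$\fl{(i+1)\phi}-\fl{i\phi}$ form a bi-infinite Sturmian word over $\{1,2\}$ with
the same factors as the Fibonacci word, up to renaming letters. We refine it by
counting its letters modulo an integer $M$. Rampersad, Shallit, and Vandomme
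\cite{RSV19} used such a refinement, in the form of Hubert's construction
\cite{Hub00}, to impose congruences on the periods of repetitions and so lower
the critical exponent; see also \cite{DP24}. What matters for us is that these
congruences are preserved under addition.

\begin{proposition}\label{prop:line}
Let $n\ge1$ and $\rho\ge1$. There is a coloring of $\R$ with at most
$2^{n+7}n^2\rho$ colors whose line words with spacing in $[1,\rho]$ avoid all
avoidable patterns with at most $n$ variables.
\end{proposition}

\begin{proof}
Let $J=\lceil2n\rho\rceil$ and $M=\lceil\sqrt{24n2^n}\,\rceil$. Give the point
$x$ the color
\[
\bigl(i,\ \fl{i\phi},\ \fl{(i+1)\phi},\ \ldots,\ \fl{(i+J)\phi}\bigr)\bmod M,
\qquad\text{where } i=\fl{2nx}.
\]
A color is determined by its first two entries and a factor of length $J$ of a
Sturmian word, and there are $J+1$ such factors \cite[Chapter~2]{Lot02}. So the
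number of colors is at most $M^2(J+1)\le32n2^n\cdot4n\rho$.

The reversal of an avoidable pattern is avoidable, so it is enough to consider
a line word $w$ read from left to right. Its letter $w_t$ is the tuple above for
$i=i_t=\fl{y+ts}$, where $y$ and $s$ are fixed and $2n\le s\le J$. We claim that
for each $\ell$-shift $p$ of $w$ there are $A,B\in M\Z$ with
\begin{equation}\label{eq:AB}
|A-ps|<1,\qquad |A\phi-B|<\frac4{\ell s}.
\end{equation}

Suppose that $w_t=w_{t+p}$ for $\ell$ consecutive values of $t$. For these $t$,
the difference $i_{t+p}-i_t$ is a multiple of $M$ and equals $\fl{ps}$ or
$\lceil ps\rceil$. Since $M\ge2$, it has a constant value $A$, and $|A-ps|<1$.
Since $s\le J$, the corresponding sets $\{i_t,\ldots,i_t+J\}$ together form an
interval $I$ of integers, with more than $(\ell-1)s+J\ge\ell s$ elements. For
$i\in I$, the difference $\fl{(i+A)\phi}-\fl{i\phi}$ is a multiple of $M$ and
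equals $\fl{A\phi}$ or $\lceil A\phi\rceil$. So it too has a constant value $B$.
It follows that
\[
0\le\{i\phi\}+(A\phi-B)<1\qquad(i\in I).
\]
The points $i\phi$, $i\in I$, therefore miss an arc of length $|A\phi-B|$, and
\eqref{eq:goldgap} proves the claim.

Now suppose that an avoidable pattern with at most $n$ variables occurs in $w$.
Take $p_j$, $\ell_j$, and $m$ from Corollary~\ref{cor:key}, and let $A_j,B_j$
satisfy \eqref{eq:AB} for $p_j$ and $\ell_j$. Put $A=\sum A_j$ and
$B=\sum B_j$. Then $|A-ms|<2n\le ms$, so $0<A<2ms$. Also
\[
|A\phi-B|<\sum_{j=1}^k\frac4{\ell_js}
 <2n\cdot\frac{4\cdot2^{n-1}}{ms}=\frac{4n2^n}{ms}.
\]
On the other hand, $A$ and $B$ are multiples of $M$, so \eqref{eq:bad} gives
\[
|A\phi-B|\ge M\left\|\frac AM\,\phi\right\|>\frac{M^2}{3A}>\frac{M^2}{6ms}.
\]
Thus $M^2<24n2^n$, contrary to the choice of $M$.
\end{proof}

We can now prove the Pattern Avoidance Conjecture, which follows from the case
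$\rho=1$ of the next theorem.

\begin{theorem}\label{thm:main}
Let $n,d\ge1$ and $\rho\ge1$. There is a coloring of $\R^d$ with at most
$(2^{n+7}n^2\rho\sqrt d\,)^d$ colors whose line words with spacing in $[1,\rho]$
avoid all avoidable patterns with at most $n$ variables.
\end{theorem}

\begin{proof}
Let $\kappa$ be the coloring of Proposition~\ref{prop:line} with $\rho\sqrt d$
in place of $\rho$. Give $(x_1,\ldots,x_d)$ the color
$(\kappa(\sqrt d\,x_1),\ldots,\kappa(\sqrt d\,x_d))$. If $1\le|v|\le\rho$, then
$1\le\sqrt d\,|v_i|\le\rho\sqrt d$ for some $i$. An occurrence of a pattern in a
line word with step $v$ projects, in coordinate $i$, to an occurrence in a line
word of $\kappa$ with spacing $\sqrt d\,|v_i|$.
\end{proof}

Since all norms on $\R^d$ are equivalent, rescaling gives the following.

\begin{corollary}
Every avoidable pattern is avoided by a finite coloring of any given
finite-dimensional normed space, with the unit spacing measured in the norm of
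that space.
\end{corollary}

Some bound on the spacing is necessary in Theorem~\ref{thm:main}, by van der
Waerden's theorem. It is also essential that the points are \emph{equally}
spaced. The approach of \cite{DPW16} to colorings of the plane uses words that
avoid a pattern even when single letters may be skipped, and such words need not
exist. For example, the pattern
\[
AB\,W\,BC\,X\,CA\,Y\,BA\,Z\,AC
\]
is avoidable \cite{BMT89}. But since $ABACABA$ is unavoidable, every infinite
word over a finite alphabet has infinitely many occurrences of some factor
$auavaua$, where $a$ is a letter and $u,v$ are non-empty. This factor contains
$au$, $va$, $ua$, and $av$, and it contains $uv$ with one letter skipped. So the
pattern occurs with skips, with $(A,B,C)=(a,u,v)$.

\section{Bounding the critical exponent}

For $K\ge2$ and irrational $\alpha$, define a $K$-coloring of $\R^d$ by
\[
\sigma_{K,\alpha}(x)=\fl{K\{\alpha|x|^2/2\}}.
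\]
Colorings that depend only on $|x|$ go back to Erd\H{o}s et al.\ \cite{Erd73}.
They are a standard tool for avoiding monochromatic progressions
\cite{CMY24a,LY26}. For $|v|=1$, the line word $\sigma_{K,\alpha}(x+tv)$ records
which of $K$ equal half-open arcs contains
\begin{equation}\label{eq:theta}
\theta(t)=\alpha t^2/2+\beta t+\theta(0),
\end{equation}
where $\beta$ and $\theta(0)$ depend on the line. Boshernitzan and Damanik
\cite{BD08} showed that such codings of quadratic polynomials have no long
repetitions starting at a fixed position, when $\alpha$ is badly approximable and
the arcs are shorter than $1/2$. We need bounds that are uniform in the position
and in the line, and we also need the case of two half-circles.

For fixed $p$, the numbers $\theta(t+p)-\theta(t)$ form an arithmetic
progression in $t$ with difference $p\alpha$. If the letters at $t$ and $t+p$
agree, then $\|\theta(t+p)-\theta(t)\|<1/K$. For $K\ge4$, Lemma~\ref{lem:gap}
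with $q=1$ and $h=1-2/K$ therefore shows that every $\ell$-shift $p$ of the line
word satisfies
\begin{equation}\label{eq:shift}
(\ell-1)\|p\alpha\|<2/K.
\end{equation}

\begin{proposition}\label{prop:six}
In every dimension we have $E(\sigma_{6,\phi})\le2$. If $d\ge K$, then every
$K$-coloring $c$ of $\R^d$ has $E(c)\ge2$. Hence, for $6\le K\le d$, the least
critical exponent of a $K$-coloring of $\R^d$ is $2$.
\end{proposition}

\begin{proof}
A factor with period $p$ and exponent greater than $2$ makes $p$ a
$(p+1)$-shift. For $\sigma_{6,\phi}$, inequality \eqref{eq:shift} would give
$p\|p\phi\|<1/3$, contrary to \eqref{eq:bad}. For the lower bound, a regular unit
simplex with $K+1$ vertices has two vertices of the same color, and these form a
square of period $1$.
\end{proof}

With a few more colors, squares of period $1$ are the only ones left.

\begin{corollary}
Let $\chi(\R^d)$ be the chromatic number of the unit-distance graph on $\R^d$.
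The least number of colors needed to avoid squares in $\R^d$ lies between
$\chi(\R^d)$ and $9\chi(\R^d)$.
\end{corollary}

\begin{proof}
A coloring avoids squares of period $1$ exactly when it is proper. A square of
period $p$ in a line word of $\sigma_{9,\phi}$ with spacing $1$ gives
$(p-1)\|p\phi\|<2/9$. This fails for $p=2$, since $\|2\phi\|>0.236$, and for
$p\ge3$ by \eqref{eq:bad}. Take the product of $\sigma_{9,\phi}$ with a proper
coloring.
\end{proof}

\begin{proposition}\label{prop:five}
In every dimension, the $3$-coloring $\sigma_{3,\alpha_2}$ avoids fifth powers.
\end{proposition}

\begin{proof}
A fifth power of period $p$ gives $4p$ consecutive terms of a progression with
difference $\psi=p\alpha_2$ that miss the arc $[1/3,2/3]$. Let $q\le2$ be least
with $b=\|q\psi\|\le1/3$. Lemma~\ref{lem:gap} gives $(4p+1-2q)b<1-q/3$, and
Lemma~\ref{lem:norm} gives $b\ge1/(\sqrt5\,qp+5/3)$. If $q=1$, then
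\[
\frac23>\frac{4p-1}{\sqrt5\,p+5/3}\ge\frac3{\sqrt5+5/3}>0.76.
\]
If $q=2$, then $p\ge2$ because $\alpha_2<1/3$, and
\[
\frac13>\frac{4p-3}{2\sqrt5\,p+5/3}\ge\frac5{4\sqrt5+5/3}>0.47.
\]
Both are impossible.
\end{proof}

With two colors, a single pair of equal letters gives almost no information. We
look instead at four equal letters in arithmetic progression.

\begin{lemma}\label{lem:four}
Let $y_0,y_1,y_2,y_3$ be real numbers, any two of which differ by less than
$1/2$. Suppose that $y_0-2y_1+y_2\equiv y_1-2y_2+y_3\equiv\gamma\pmod1$. Put
$g=1/2-\|\gamma\|$ and $\delta=|y_2-y_1|$. Then
\[
\delta<\min(g/2,\,1/6)\qquad\text{or}\qquad
\max(g,\,1/6)<\delta<(1-g)/2.
\]
\end{lemma}

\begin{proof}
Negating all the numbers if necessary, assume that $y_2-y_1=\delta$. The
differences $y_1-y_0$ and $y_3-y_2$ are, in some order, numbers
\[
d_-\equiv\delta+g-1/2,\qquad d_+\equiv\delta-g+1/2\pmod1.
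\]
Each of $d_\pm$, $\delta+d_\pm$, and $\delta+d_-+d_+$ has absolute value less
than $1/2$. In particular $\delta\neq g$ and $d_-=\delta+g-1/2$. The inequality
$\delta+d_-<1/2$ now reads $\delta<(1-g)/2$.

If $\delta<g$, then $d_+=\delta-g+1/2$. From $\delta+d_+<1/2$ we get
$\delta<g/2$, and from $\delta+d_-+d_+=3\delta$ we get $\delta<1/6$. If
$\delta>g$, then $d_+=\delta-g-1/2$, and from $\delta+d_-+d_+=3\delta-1$ we get
$\delta>1/6$.
\end{proof}

The coloring of Erd\H{o}s et al.\ is $\fl{|x|^2/6}\bmod2$, which is periodic on
some lines. We replace $6$ by a suitable quadratic irrational.

\begin{theorem}\label{thm:seven}
In every dimension, the $2$-coloring
\[
x\mapsto\left\lfloor\frac{|x|^2}{7+\phi}\right\rfloor\bmod2
\]
avoids seventh powers.
\end{theorem}

\begin{proof}
This coloring is $\sigma_{2,\alpha}$ with $\alpha=\alpha_7=0.116035\ldots$.
Suppose that a seventh power of period $p$ occupies positions $0,\ldots,7p-1$ of
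a line word with spacing $1$. With $\theta$ as in \eqref{eq:theta}, put
\[
\psi=p\alpha,\qquad\gamma=p^2\alpha,\qquad g=1/2-\|\gamma\|,\qquad
z_i=\theta(i+2p)-\theta(i+p)=z_0+i\psi.
\]
For $0\le i<4p$, Lemma~\ref{lem:four} applies to the numbers
$\{\theta(i+jp)\}$, $0\le j\le3$. It gives
\begin{equation}\label{eq:alt}
\|z_i\|<\min(g/2,\,1/6)\qquad\text{or}\qquad
\max(g,\,1/6)<\|z_i\|<(1-g)/2.
\end{equation}
So these $4p$ points miss the closed arc of length $g$ centered at $1/2$. When
$g\le1/3$, they also miss $[g/2,1/6]$. Thus they miss a closed arc of length
\[
h=\max(g,\,1/6-g/2)\ge1/9.
\]

We need one further consequence of \eqref{eq:alt}. Suppose that $g\le1/6$, that
$q\in\{3,4\}$ is coprime to the integer nearest to $q\psi$, that
$b=\|q\psi\|\le1/12$, and that $p\ge2$. We claim that
\begin{equation}\label{eq:trap}
(\fl{4p/q}-1)\,b<g.
\end{equation}
By Lemma~\ref{lem:gap}, the arc $[-1/6,1/6]$ contains some $z_i$, and then
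$\|z_i\|<g/2$ by \eqref{eq:alt}. If $i\pm q$ is also an index, then
$\|z_{i\pm q}\|<g/2+b\le1/6$, and so $\|z_{i\pm q}\|<g/2$ as well. Hence all the
$z_j$ with $j\equiv i\pmod q$ lie in $(-g/2,g/2)$. There are at least
$\fl{4p/q}$ of them, and they advance in steps of length $b$. This proves
\eqref{eq:trap}.

\medskip
\noindent Case 1: $p\in\{1,3,4\}$. Here $\|\gamma\|$ is $0.116\ldots$,
$0.044\ldots$, and $0.143\ldots$, respectively. So $g>1/3$, and the second
alternative in \eqref{eq:alt} is impossible. The $z_i$ therefore miss
$[1/6,5/6]$, and Lemma~\ref{lem:gap} with $q=1$ gives
$(4p-1)\|p\alpha\|<1/3$. But $3\alpha=0.348\ldots$ and $4\alpha=0.464\ldots$, so
this fails for all three values of $p$.

\medskip
\noindent Case 2: $p=2$. Here $g=0.035\ldots$ and $4\psi=1-0.071\ldots$, which
contradicts \eqref{eq:trap} with $q=4$.

\medskip
\noindent Case 3: $p\ge5$. Let $q\le8$ be least with $b=\|q\psi\|\le1/9$, and
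put $m=qp$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:S}
S:=(4p+1-2q)b=\left(\frac4q-\frac{2q-1}m\right)mb<1-qh\le1-\frac q9.
\end{equation}
Let $k$ and $\nu=m^2-15mk+55k^2$ be as in Lemma~\ref{lem:norm}.

\medskip
\noindent Subcase 3a: $|\nu|\ge4$. Then $b\ge4/(\sqrt5\,qp+55/9)$. The resulting
lower bound for $S$ increases with $p$, so
\[
S\ge\frac{4(21-2q)}{11.2q+6.2}.
\]
The right side exceeds $1$ for $q\le4$. For $q=5,6,7,8$ it exceeds $0.7$, $0.49$,
$0.33$, and $0.2$, respectively. Each of these contradicts \eqref{eq:S}.

\medskip
\noindent Subcase 3b: $|\nu|=1$. Since $\nu\equiv m^2\pmod5$, we have $q\ne5$.
The number $m-k(7+\phi)$ is a unit of $\Z[\phi]$ with absolute value
$(7+\phi)b<1$. It therefore equals $\pm(1-\phi)^j=\pm(F_{j+1}-F_j\phi)$ for some
$j\ge1$, where $F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers. So
$b=\phi^{-j}\alpha$ and
\[
m=7F_j+F_{j+1}\in\{8,9,17,26,43,69,112,\ldots\}.
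\]
Lemma~\ref{lem:norm} gives $\sqrt5\,mb=1\pm55b^2$. Hence $mb>0.32$ in all cases,
and $0.44<mb<0.46$ when $m\ge26$. We now use the fact that $m\ge5q$ is a
multiple of $q$.

If $q=1$, then $S>(4-1/8)(0.32)>1$. If $q=2$, then $m\ge26$ and
$S>(2-3/26)(0.44)>7/9$. Both contradict \eqref{eq:S}.

If $q=3$, then $m\ge69$ and $S>(4/3-5/69)(0.44)>1/2$. By \eqref{eq:S} we have
$g\le h<1/6$, and also $b<1/12$. Now \eqref{eq:trap} gives
$g>(4p-5)b/3=S/3>1/6$, a contradiction.

If $q\in\{4,6,7,8\}$, then $m\ge112$. Inequality \eqref{eq:S} bounds $h$ from
above, and since $1/3-2h\le g\le h$, this confines $\|\gamma\|=1/2-g$ to an
interval:
\[
\begin{array}{c|ccc}
q&S>&h<&\|\gamma\|\in\\ \hline
4&0.412&0.147&(0.353,\,0.461)\\
6&0.250&0.125&(0.375,\,0.417)\\
7&0.200&0.115&(0.385,\,0.397)\\
8&0.160&0.105&\emptyset
\end{array}
\]
The last row contradicts $h\ge1/9$. In the other rows, $\gamma$ is at distance
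more than $0.03$ from every multiple of $1/q$. But $\psi$ is within $b/q$ of
such a multiple, so $\gamma=p\psi$ is within $pb/q=mb/q^2<0.46/16<0.03$ of one.
This final contradiction proves the theorem.
\end{proof}

\section{Counting the colors}

For a fixed pattern, Theorem~\ref{thm:main} uses $d^{O(d)}$ colors. For spacing
exactly $1$ we can reduce this to $2^{O(d)}$. No subexponential bound holds in
general, since avoiding $XX$ requires $\chi(\R^d)$ colors, and $\chi(\R^d)$
grows exponentially by the theorem of Frankl and Wilson \cite{FW81}.

\begin{proposition}\label{prop:exp}
There is a coloring of $\R^d$ with at most $12n2^n(8n2^n)^d$ colors that avoids
all avoidable patterns with at most $n$ variables.
\end{proposition}

\begin{proof}
Put $R=2^n$, $T=8nR$, and $K=12nR$. We choose a lattice by a greedy argument in
the manner of Rogers \cite{Rog50}. Let $\Lambda\supseteq R\Z^d$ be a lattice
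that is maximal under inclusion among those whose non-zero vectors have length
at least $R$. It exists because a volume argument bounds the index of $R\Z^d$ in
such a lattice. If $y\in\frac12\Lambda\setminus\Lambda$, then
$\Lambda\cup(\Lambda+y)$ is a larger lattice, so $\dist(y,\Lambda)<R$. Hence the
covering radius $r$ of $\Lambda$ satisfies $r\le r/2+R$; that is, $r\le2R$.

For each $x$ choose a nearest point of $\frac1T\Lambda$. Color $x$ by the class
of this point modulo $\Lambda$, together with $\sigma_{K,\phi}(x)$. This uses at
most $KT^d$ colors. If $x$ and $y$ have the same color, then
$\dist(x-y,\Lambda)\le4R/T=1/(2n)$.

Suppose that an avoidable pattern with at most $n$ variables occurs in a line
word with unit step $v$. Take $p_j$, $\ell_j$, and $m$ from
Corollary~\ref{cor:key}. We have $\dist(p_jv,\Lambda)\le1/(2n)$ for each $j$, so
$\dist(mv,\Lambda)<1$. If some $\ell_j$ equals $1$, then $1\le m\le R/2$ and
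$\dist(mv,\Lambda)=m$, a contradiction. So every $\ell_j$ is at least $2$, and
\eqref{eq:shift} gives
\[
\|m\phi\|\le\sum_{j=1}^k\|p_j\phi\|<\sum_{j=1}^k\frac4{K\ell_j}
<\frac{4nR}{Km}=\frac1{3m}.
\]
This contradicts \eqref{eq:bad}.
\end{proof}

A non-empty pattern is \emph{doubled} if each of its variables occurs at least
twice. For these patterns we can say exactly when the number of colors is
bounded. We use a theorem of K\v{r}\'{\i}\v{z} \cite{Kri91}: if $G$ is a
solvable group of isometries of a finite Euclidean set $V$, then for every $K$
and all large $d$, every $K$-coloring of $\R^d$ contains a congruent copy of $V$
in which each $G$-orbit is monochromatic.

\begin{theorem}\label{thm:doubled}
A doubled pattern $P$ can be avoided in $\R^d$ with a number of colors
independent of $d$ if and only if it is not of the form
$Y_1\cdots Y_nY_n\cdots Y_1$ with $Y_1,\ldots,Y_n$ distinct.
\end{theorem}

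\begin{proof}
Apply K\v{r}\'{\i}\v{z}'s theorem to $V=\{1,\ldots,2n\}$ and the group generated
by the reflection of $V$. It shows that, for fixed $K$ and large $d$, every
$K$-coloring of $\R^d$ has a line word with spacing $1$ containing a palindrome
of length $2n$. Such a palindrome is an occurrence of
$Y_1\cdots Y_nY_n\cdots Y_1$.

Conversely, let $P=X_1\cdots X_L$ be doubled and put $K=6L^4$. Suppose that $P$
occurs in a line word of $\sigma_{K,\phi}$ with spacing $1$. Let $\ell$ be the
greatest length of the image of a variable. This variable occurs twice, so the
word has an $\ell$-shift $p$ with $1\le p<L\ell$. If $\ell\ge2$, then
\eqref{eq:bad} and \eqref{eq:shift} give $K<6p/(\ell-1)<12L$, which is false. So
every image is a single letter, and we may assume that $X_i$ occupies position
$i$.

Let $i<j$ and $i'<j'$ satisfy $X_i=X_j$ and $X_{i'}=X_{j'}$. By
\eqref{eq:theta},
\[
(j'-i')\bigl(\theta(j)-\theta(i)\bigr)
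-(j-i)\bigl(\theta(j')-\theta(i')\bigr)=u\phi,
\]
where $u=(j-i)(j'-i')(i+j-i'-j')/2$. The number $u$ is an integer, because the
third factor is even if the first two are odd. We have $|u|<L^3$ and
$\|u\phi\|<2L/K=1/(3L^3)$, so $u=0$ by \eqref{eq:bad}. Thus all pairs of
distinct positions carrying the same variable have the same sum $s$. It follows
that each variable occurs exactly twice and that $i\mapsto s-i$ permutes
$\{1,\ldots,L\}$. Hence $s=L+1$, and $P$ has the stated form.
\end{proof}

\section{Future work}

Let $r_d$ be the least $r$ such that some $2$-coloring of $\R^d$ avoids $r$-th
powers. Every $2$-coloring of the plane has three unit-spaced collinear points
of one color \cite{CMY24b}, and every $2$-coloring of $\R^4$ has four
\cite{HHL26}. With Theorem~\ref{thm:seven}, this gives $4\le r_d\le7$ for
$d\ge2$ and $5\le r_d\le7$ for $d\ge4$. We do not know the exact values. Nor do
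we know whether five colors suffice in Proposition~\ref{prop:six}. It would also
be interesting to extend Theorem~\ref{thm:doubled} to all avoidable patterns.

\end{document}
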